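\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\numberwithin{equation}{section}

\title{On the existence of partitions into subgraphs\\ with high degree sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_2(G)$ be the least degree sum of two non-adjacent vertices of a graph $G$. Chiba and Lichiardopol gave $\sigma_2$ conditions for two vertex-disjoint subgraphs with high degree sum, and asked whether these subgraphs can be chosen to partition the graph. We answer both of their questions affirmatively, and we show that one of the two parts can even be given high minimum degree. For integers $2\le s_1\le s_2$, we prove the following.
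(i) Every non-complete graph $G$ with $\sigma_2(G)\ge 2(s_1+s_2+1)-1$ has a partition $(H_1,H_2)$ with $\delta(H_1)\ge s_1$, $\sigma_2(H_2)\ge 2s_2-1$ and $|H_2|\ge s_2+1$.
(ii) Every triangle-free graph $G$ of order at least $3$ with $\sigma_2(G)\ge 2(s_1+s_2)-1$ has a partition $(H_1,H_2)$ with $\delta(H_1)\ge s_1$, $\sigma_2(H_2)\ge 2s_2-1$ and $|H_i|\ge 2s_i$ for $i\in\{1,2\}$.
We also obtain versions for $K_4^-$-free graphs, for $C_4$-free graphs, for degree sums of $k$ independent vertices, and for any number of parts.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs here are finite and simple. The order, the minimum degree and the clique number of a graph $G$ are written $|G|$, $\delta(G)$ and $\omega(G)$. For a vertex $v$ and a subgraph or vertex set $H$, the number of neighbors of $v$ in $H$ is $d_H(v)$. For $k\ge2$, let $\sigma_k(G)$ be the least degree sum of $k$ pairwise non-adjacent vertices of $G$, with $\sigma_k(G)=+\infty$ when $G$ has no $k$ such vertices. The graph $K_4^-$ is $K_4$ with one edge removed, and an \emph{$F$-free} graph is one with no subgraph, induced or not, isomorphic to $F$. A \emph{partition} of $G$ is a sequence of non-empty, pairwise vertex-disjoint induced subgraphs that cover $V(G)$.

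\medskip

Two basic results on partitions under degree constraints are the following.

\begin{Thm}[Stiebitz \cite{Stiebitz}]\label{thm:Stiebitz}
For integers $s_1,s_2\ge1$, every graph $G$ with $\delta(G)\ge s_1+s_2+1$ has a partition $(H_1,H_2)$ with $\delta(H_1)\ge s_1$ and $\delta(H_2)\ge s_2$.
\end{Thm}

\begin{Thm}[Kaneko \cite{Kaneko}]\label{thm:Kaneko}
For triangle-free graphs, the bound in Theorem~\ref{thm:Stiebitz} can be lowered to $s_1+s_2$.
\end{Thm}

Liu and Xu \cite{LiuXu} extended Theorem~\ref{thm:Kaneko} to $K_4^-$-free graphs. For $s_1,s_2\ge2$, Diwan \cite{Diwan} lowered the bound to $s_1+s_2-1$ for graphs of girth at least $5$. His result was extended to $C_4$-free graphs by Ma and Yang \cite{MaYang}, and to a still larger class by Zeng and Zu \cite{ZengZu}.

Chiba and Lichiardopol replaced the minimum degree by $\sigma_2$ and proved the following.

\begin{Thm}[Chiba and Lichiardopol \cite{CL}]\label{thm:CL}
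Let $s_1,s_2\ge2$ be integers.
\begin{enumerate}[{\upshape(i)}]
\item A non-complete graph $G$ with $\sigma_2(G)\ge2(s_1+s_2+1)-1$ has disjoint induced subgraphs $H_1,H_2$ with $\sigma_2(H_i)\ge2s_i-1$ and $|H_i|\ge s_i+1$ for $i\in\{1,2\}$.
\item A triangle-free graph $G$ with $|G|\ge3$ and $\sigma_2(G)\ge2(s_1+s_2)-1$ has disjoint induced subgraphs $H_1,H_2$ with $\sigma_2(H_i)\ge2s_i-1$ and $|H_i|\ge2s_i$ for $i\in\{1,2\}$.
\end{enumerate}
\end{Thm}

The bounds on $|H_i|$ matter, since a single edge has $\sigma_2=+\infty$. Under a minimum degree condition, two suitable disjoint subgraphs are easily enlarged to a partition \cite[Proposition~4]{Stiebitz}. That argument breaks down in the presence of vertices of low degree, and the two questions that motivated \cite{CL} were left open there.

\begin{problem}[\cite{CL}]\label{prob:1}
Can $(H_1,H_2)$ in Theorem~\ref{thm:CL}(i) be chosen to be a partition of $G$?
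\end{problem}

\begin{problem}[\cite{CL}]\label{prob:2}
Can $(H_1,H_2)$ in Theorem~\ref{thm:CL}(ii) be chosen to be a partition of $G$?
\end{problem}

We know of no earlier solution to either problem. Our main results settle both, with a stronger conclusion.

\begin{thm}\label{thm:general}
Let $2\le s_1\le s_2$ be integers. Every non-complete graph $G$ with $\sigma_2(G)\ge2(s_1+s_2+1)-1$ has a partition $(H_1,H_2)$ such that
\[
\delta(H_1)\ge s_1,\qquad \sigma_2(H_2)\ge2s_2-1\qquad\text{and}\qquad |H_2|\ge s_2+1.
\]
\end{thm}

\begin{thm}\label{thm:trifree}
Let $2\le s_1\le s_2$ be integers. Every triangle-free graph $G$ with $|G|\ge3$ and $\sigma_2(G)\ge2(s_1+s_2)-1$ has a partition $(H_1,H_2)$ such that
\[
\delta(H_1)\ge s_1,\qquad \sigma_2(H_2)\ge2s_2-1\qquad\text{and}\qquad |H_i|\ge2s_i\ \text{ for } i\in\{1,2\}.
\]
\end{thm}

Problems~\ref{prob:1} and \ref{prob:2} are symmetric in $s_1$ and $s_2$, and $\delta(H_1)\ge s_1$ implies $\sigma_2(H_1)\ge2s_1$ and $|H_1|\ge s_1+1$. So the answer to both problems is yes.

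\medskip

We next discuss sharpness, using the fact that a graph of order $s+1$ with $\sigma_2\ge2s-1$ is complete.

If $s_2\ge s_1+2$, let $G_1$ be $K_{s_1+s_2+2}$ minus a maximum matching, so that $\omega(G_1)\le s_2$. If $s_1\le s_2\le2s_1-3$, let $G_1$ be the complement of a graph of order $s_1+s_2+3$ whose components are triangles, apart from at most one $4$-cycle or $5$-cycle, so that $\omega(G_1)=\lceil|G_1|/3\rceil\le s_1$. In both cases $\sigma_2(G_1)=2(s_1+s_2)$. A partition as in Problem~\ref{prob:1} would have $H_2=K_{s_2+1}$ in the first case, and $H_i=K_{s_i+1}$ for some $i$ in the second, which is impossible. In particular, the degree condition of Theorem~\ref{thm:general} is best possible whenever $s_1\ge4$. That of Theorem~\ref{thm:trifree} is always best possible, as is shown in \cite{CL} by $K_{s_1+s_2-1,s_1+s_2}$.

Now let $m\ge s_1+3$ and $s_2=3m-s_1-3$, and let $G_2$ be the complement of $m$ disjoint paths of order $3$. Then $\sigma_2(G_2)=2(s_1+s_2+1)-1$ and $\omega(G_2)=2m\le s_2$. A partition as in Problem~\ref{prob:1} must therefore have $|H_2|=s_2+2$ and $|H_1|=s_1+1<m$. Hence $H_2$ contains all three vertices of one of the paths, and these have degrees $s_2,s_2-1,s_2$ in $H_2$. Thus Theorem~\ref{thm:general} cannot be strengthened to $\sigma_2(H_2)\ge2s_2$, and the minimum degree conclusion cannot in general be moved to the part with the larger parameter.

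\medskip

Theorems~\ref{thm:general} and \ref{thm:trifree} come from a single statement, which also gives a degree sum version of the results of Diwan, of Ma and Yang, and of Zeng and Zu. Define three classes of graphs:
\begin{itemize}
\item $\cG_1$ consists of all graphs;
\item $\cG_0$ consists of the $K_4^-$-free graphs;
\item $\cG_{-1}$ consists of the graphs in which no $4$-cycle shares an edge with a triangle or with another $4$-cycle.
\end{itemize}
Each class is closed under taking subgraphs, and $\cG_{-1}\subseteq\cG_0\subseteq\cG_1$. Triangle-free graphs lie in $\cG_0$, and $C_4$-free graphs lie in $\cG_{-1}$.

\begin{thm}\label{thm:main}
Let $\eps\in\{-1,0,1\}$, let $2\le s_1\le s_2$ be integers, and put $D=s_1+s_2+\eps$. If $G\in\cG_\eps$ satisfies $|G|\ge D+1$ and $\sigma_2(G)\ge2D-1$, then $G$ has a partition $(H_1,H_2)$ for which the following hold:
\begin{enumerate}[{\upshape(i)}]
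\item $\delta(H_1)\ge s_1$.
\item $d_{H_2}(v)\ge d_G(v)-(s_1+\eps)$ for every $v\in V(H_2)$.
\item $d_G(v)\ge D$ for some $v\in V(H_2)$.
\end{enumerate}
In particular, $\sigma_2(H_2)\ge\sigma_2(G)-2(s_1+\eps)\ge2s_2-1$ and $|H_2|\ge s_2+1$.
\end{thm}

By (i) and (ii), a vertex of $H_i$ whose degree in $G$ is at least $D$ has degree at least $s_i$ in $H_i$. So the refined forms of Theorem~\ref{thm:CL} given in \cite{CL} also hold with a partition.

For large graphs, $\sigma_2$ can be replaced by any $\sigma_k$, and $H_2$ can be made to contain a fixed proportion of the vertices. The degree condition has the same form as the known $\sigma_k$ conditions for disjoint cycles \cite{MaYan} and disjoint chorded cycles \cite{EGH}.

\begin{thm}\label{thm:sigmak}
Let $\eps\in\{0,1\}$, let $k,s_1,s_2\ge2$ be integers with $s_1\le s_2+\eps+1$, and put $D=s_1+s_2+\eps$. If $G\in\cG_\eps$ has order $n>ks_1D$ and $\sigma_k(G)\ge k(D-1)+1$, then $G$ has a partition $(H_1,H_2)$ such that
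\[
\delta(H_1)\ge s_1,\qquad \sigma_k(H_2)\ge k(s_2-1)+1\qquad\text{and}\qquad |H_2|\ge\frac{n-ks_1D}{s_1+\eps+1}.
\]
\end{thm}

For $\eps=0$ and large $n$, the graph $K_{D-1,n-D+1}$ shows that the bound on $\sigma_k(G)$ is best possible, since $H_1$ leaves at most $s_2-1$ vertices of the small side to $H_2$. For both values of $\eps$, the range of $s_1$ is best possible when $k$ is large. To see this, put $\ell=s_1-1$, and replace each vertex of a long path by $\ell$ independent vertices and each edge by a copy of $K_{\ell,\ell}$. The resulting bipartite graph has no subgraph of minimum degree at least $s_1$, and it has $\sigma_k\ge2\ell k-2\ell^2$. If $s_1\ge s_2+\eps+2$ and $k>2\ell^2$, then $D\le2\ell$, and this bound is at least $k(D-1)+1$.

\medskip

We do not enlarge the subgraphs of Theorem~\ref{thm:CL}. Instead, we look for a subgraph $H_1$ of minimum degree at least $s_1$ in which every outside vertex has at most $s_1+\eps$ neighbors. All degree sum conditions then pass to $G-H_1$, and the only task is to keep $G-H_1$ from being too small. Using the known partition theorems with vertex-dependent constraints (Theorem~\ref{thm:variable}), we show that a minimal such $H_1$ is $s_1$-degenerate. It is then too sparse to contain all the vertices of high degree. The use of degenerate subgraphs in this area goes back to Stiebitz \cite{Stiebitz}. From \cite{CL} we take the clique of low-degree vertices, and the device of splitting off a large complete subgraph.

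Section~\ref{sec:prep} contains the lemmas. Theorems~\ref{thm:general}--\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sigmak} in Section~\ref{sec:sigmak}. Section~\ref{sec:app} treats partitions into more parts and disjoint chorded cycles.

Related partition theorems are known for other forbidden subgraphs \cite{HMYZ,WLWS}, for multigraphs \cite{SS,ZengZu}, for average degree \cite{WangWu} and for connectivity \cite{ZYG}.

\section{Preparations for the proofs of Theorems~\ref{thm:main} and \ref{thm:sigmak}}\label{sec:prep}

\subsection{Terminology and known results}

The subgraph of $G$ induced by $A\subseteq V(G)$ is $G[A]$, and $G-A=G[V(G)\setminus A]$. Let $V_{\le s}(G)$ be the set of vertices of degree at most $s$. A \emph{clique} is a set of pairwise adjacent vertices, and may be empty.

\begin{lem}[see {\cite[Lemma 1]{CL}}]\label{lem:basic}
Let $D\ge1$ be an integer and let $\sigma_2(G)\ge2D-1$. Then $V_{\le D-1}(G)$ is a clique. If $G$ is non-complete, then $|G|\ge D+2$.
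\end{lem}

\begin{proof}
Two vertices of $V_{\le D-1}(G)$ have degree sum at most $2D-2$, and two non-adjacent vertices have degree sum at most $2(|G|-2)$.
\end{proof}

A graph is \emph{$s$-degenerate} if it has no non-empty subgraph of minimum degree at least $s+1$. A non-empty $s$-degenerate graph $H$ is $(s+1)$-colorable and has at most $s(|H|-1)$ edges. The \emph{$s$-core} of $G$ is the vertex set $C$ that remains when vertices of degree at most $s-1$ are deleted for as long as possible. It is non-empty exactly when $G$ is not $(s-1)$-degenerate, and then $\delta(G[C])\ge s$. Reversing the order of deletion lists $V(G)\setminus C$ as $v_1,\dots,v_m$ so that
\begin{equation}\label{eq:core}
\text{each $v_j$ has at most $s-1$ neighbors in $C\cup\{v_1,\dots,v_{j-1}\}$.}
\end{equation}

The next statement collects three published theorems. The case $\eps=1$ is due to Stiebitz \cite{Stiebitz}, the case $\eps=0$ to Liu and Xu \cite{LiuXu} (see also \cite{SS}), and the case $\eps=-1$ to Zeng and Zu \cite{ZengZu}. For Theorem~\ref{thm:trifree}, the earlier triangle-free case of Bazgan, Tuza and Vanderpooten \cite{BTV} is enough.

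\begin{Thm}[\cite{Stiebitz,LiuXu,ZengZu}]\label{thm:variable}
Let $\eps\in\{-1,0,1\}$ and let $F\in\cG_\eps$ have order at least $4$. Let $a,b\colon V(F)\to\mathbb{Z}$ satisfy
\[
a(v)\ge1-\eps,\qquad b(v)\ge1-\eps\qquad\text{and}\qquad d_F(v)\ge a(v)+b(v)+\eps
\]
for every $v\in V(F)$. Then $F$ has a partition $(F_1,F_2)$ with $d_{F_1}(v)\ge a(v)$ for all $v\in V(F_1)$ and $d_{F_2}(v)\ge b(v)$ for all $v\in V(F_2)$.
\end{Thm}

\subsection{Closed sets and degenerate graphs}

Let $s\ge1$ and $t\ge s-1$ be integers. We call a non-empty set $A\subseteq V(G)$ \emph{$(s,t)$-closed} in $G$ if it satisfies the following conditions:
\begin{enumerate}[(C1)]
\item $d_A(v)\ge s$ for every $v\in A$.
\item $d_A(v)\le t$ for every $v\in V(G)\setminus A$.
\end{enumerate}
The case $A=V(G)$ is allowed.

\begin{lem}\label{lem:closed}
Let $s\ge1$ and $t\ge s-1$ be integers, and let $G$ be a graph.
\begin{enumerate}[{\upshape(i)}]
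\item If the $s$-core of $G$ is non-empty, then it is $(s,t)$-closed in $G$.
\item If $A$ is $(s,t)$-closed in $G$ and $A'$ is $(s,t)$-closed in $G[A]$, then $A'$ is $(s,t)$-closed in $G$.
\item If $d_G(v)\le s$ and $A$ is $(s,t)$-closed in $G-v$, then $A$ or $A\cup\{v\}$ is $(s,t)$-closed in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This follows from (\ref{eq:core}) and $t\ge s-1$.

(ii) A vertex $v\in A\setminus A'$ has $d_{A'}(v)\le t$ by assumption, and a vertex $v\notin A$ has $d_{A'}(v)\le d_A(v)\le t$.

(iii) If $d_A(v)\le s-1$, then $A$ is $(s,t)$-closed in $G$. Otherwise $v$ has exactly $s$ neighbors, all of them in $A$. Then $A\cup\{v\}$ satisfies (C1). It also satisfies (C2), because no vertex outside $A\cup\{v\}$ is adjacent to $v$.
\end{proof}

Both Theorem~\ref{thm:main} and Theorem~\ref{thm:sigmak} rest on the next lemma. It makes no assumption on degree sums.

\begin{lem}\label{lem:key}
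Let $\eps\in\{-1,0,1\}$, let $s\ge2$ be an integer, and suppose that $G\in\cG_\eps$ is not $(s-1)$-degenerate. Then $G$ has an $(s,s+\eps)$-closed set $A$ for which the following hold:
\begin{enumerate}[{\upshape(i)}]
\item $G[A]$ is $s$-degenerate.
\item If $\eps\ge0$, then there is a vertex $u\in A$ such that $d_A(u)=s$ and $G[A]-u$ is $(s-1)$-degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t=s+\eps$. By Lemma~\ref{lem:closed}(i), $G$ has an $(s,t)$-closed set. Let $A$ be one of smallest size, and let $H=G[A]$. By Lemma~\ref{lem:closed}(ii),
\begin{equation}\label{eq:minimal}
\text{no proper subset of $A$ is $(s,t)$-closed in $H$.}
\end{equation}

(i) Suppose that the $(s+1)$-core $C$ of $H$ is non-empty, and let $F=H[C]$. Then $F\in\cG_\eps$, $\delta(F)\ge s+1$ and $|F|\ge s+2\ge4$. For $v\in C$, set
\[
a(v)=s\qquad\text{and}\qquad b(v)=d_F(v)-t.
\]
Then $a(v)\ge2\ge1-\eps$, $b(v)\ge(s+1)-t=1-\eps$ and $a(v)+b(v)+\eps=d_F(v)$. Let $(F_1,F_2)$ be the partition of $F$ given by Theorem~\ref{thm:variable}. We have $\delta(F_1)\ge s$, and each $v\in V(F_2)$ satisfies
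\[
d_{F_1}(v)=d_F(v)-d_{F_2}(v)\le d_F(v)-b(v)=t.
\]
So $V(F_1)$ is $(s,t)$-closed in $F$.

By (\ref{eq:core}) for the $(s+1)$-core, $H$ can be built from $F$ by adding the vertices of $A\setminus C$ one at a time, each having degree at most $s$ when it is added. Apply Lemma~\ref{lem:closed}(iii) at each step. This gives an $(s,t)$-closed set of $H$ contained in $V(F_1)\cup(A\setminus C)$. The set avoids the non-empty set $V(F_2)$, contrary to (\ref{eq:minimal}).

(ii) By (i) and (C1), some $u\in A$ has $d_A(u)=s$. Suppose that the $s$-core $C'$ of $H-u$ is non-empty. By Lemma~\ref{lem:closed}(i), $C'$ is $(s,t)$-closed in $H-u$. Since $\eps\ge0$, we also have $d_{C'}(u)\le s\le t$. Hence $C'$ is $(s,t)$-closed in $H$, contrary to (\ref{eq:minimal}).
\end{proof}

\section{Proofs of Theorems~\ref{thm:general}, \ref{thm:trifree} and \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
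Let $X=V_{\le D-1}(G)$ and $Y=V(G)\setminus X$. By Lemma~\ref{lem:basic}, $X$ is a clique, so $|X|\le D$. As $|G|\ge D+1$, the set $Y$ is non-empty. It is enough to find
\begin{equation}\label{eq:goal}
\text{an $(s_1,s_1+\eps)$-closed set $A$ of $G$ with $Y\not\subseteq A$.}
\end{equation}
Indeed, for $H_1=G[A]$ and $H_2=G-A$, statements (i), (ii) and (iii) follow from (C1), (C2) and $Y\not\subseteq A$, respectively. Since $H_2$ is induced, (ii) gives the bound on $\sigma_2(H_2)$. By (ii) and (iii), $H_2$ has a vertex of degree at least $s_2$, so $|H_2|\ge s_2+1$.

\begin{claim}\label{cl:dense}
If $\delta(G[Y'])\ge s_1+1$ for some non-empty $Y'\subseteq Y$, then a set as in {\rm(\ref{eq:goal})} exists.
\end{claim}

\begin{proof}
The graph $G$ is not $(s_1-1)$-degenerate. By Lemma~\ref{lem:key}, it has an $(s_1,s_1+\eps)$-closed set $A$ such that $G[A]$ is $s_1$-degenerate. Such a set cannot contain $Y'$.
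\end{proof}

There are three cases.

\medskip
\noindent\textbf{Case 1.} $\eps=1$.

\smallskip
If $|X|\ge s_1+1$, let $A$ consist of any $s_1+1$ vertices of $X$. Then $G[A]$ is complete, every other vertex has at most $|A|=s_1+1$ neighbors in $A$, and $A\cap Y=\emptyset$. So $A$ is as in (\ref{eq:goal}). If $|X|\le s_1$, then
\[
\delta(G[Y])\ge D-|X|\ge s_2+1\ge s_1+1,
\]
and Claim~\ref{cl:dense} applies with $Y'=Y$.

\medskip
\noindent\textbf{Case 2.} $\eps\le0$ and $s_2+\eps\ge2$.

\smallskip
Let $K$ be a maximal clique containing $X$, and let $Y'=V(G)\setminus K\subseteq Y$. Since $G$ is $K_4^-$-free, $|K|\le3$. Since $|G|\ge D+1\ge5$, the set $Y'$ is non-empty.

Suppose that some $y\in Y'$ has two neighbors $x_1,x_2\in K$. By the maximality of $K$, some $x_3\in K$ is not adjacent to $y$. Then $\{y,x_1,x_2,x_3\}$ induces $K_4^-$, a contradiction. So every vertex of $Y'$ has at most one neighbor in $K$, and
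\[
\delta(G[Y'])\ge D-1=s_1+(s_2+\eps)-1\ge s_1+1.
\]
Claim~\ref{cl:dense} applies again.

\medskip
\noindent\textbf{Case 3.} $\eps=-1$ and $s_1=s_2=2$.

\smallskip
Here $D=3$, $|G|\ge4$ and $\sigma_2(G)\ge5$. A forest of order at least $3$ has two non-adjacent vertices of degree at most $1$, so $G$ has a cycle. Let $C$ be a shortest cycle, and let $A=V(C)$. Note that $C$ is induced.

Suppose that a vertex $v\notin A$ has two neighbors on $C$. Together with a shortest arc of $C$ between them, $v$ forms a cycle $C'$ that shares an edge with $C$ and satisfies $|C|\le|C'|\le\lfloor|C|/2\rfloor+2$. Hence $|C|=|C'|\in\{3,4\}$. So $G$ contains $K_4^-$ or two $4$-cycles with a common edge, contrary to $G\in\cG_{-1}$. Therefore $A$ is $(2,1)$-closed.

Suppose that $Y\subseteq A$. Every vertex of $Y$ has degree at least $3$, so it has a neighbor outside $A$, and this neighbor lies in $X$. In particular, there is a vertex $x\in X\setminus A$. A vertex of $A\cap X$ would be adjacent to $x$ and to two vertices of $C$, although its degree is at most $2$. Hence $A=Y$. Now every vertex of $C$ has a neighbor in $X$, and these neighbors are distinct because $A$ is $(2,1)$-closed. So $|X|\ge3$, and some vertex of the clique $X$ has two neighbors in $X$ and one in $A$. This contradicts $X=V_{\le2}(G)$. Thus $A$ is as in (\ref{eq:goal}), and the proof is complete.
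\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:basic}, $|G|\ge s_1+s_2+3$. Apply Theorem~\ref{thm:main} with $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trifree}]
The graph $G$ is non-complete, so $|G|\ge s_1+s_2+2$ by Lemma~\ref{lem:basic}. Let $(H_1,H_2)$ be the partition given by Theorem~\ref{thm:main} with $\eps=0$. It remains to show that $|H_i|\ge2s_i$.

The ends of an edge of $G$ have no common neighbor, so it suffices to find an edge of $H_i$ whose ends both have degree at least $s_i$ in $H_i$. Any edge of $H_1$ will do. By Theorem~\ref{thm:main}(ii) and (iii), $H_2$ has a vertex $y$ with $d_{H_2}(y)\ge s_2\ge2$. Any two neighbors of $y$ in $H_2$ are non-adjacent and $\sigma_2(H_2)\ge2s_2-1$, so one of them, say $z$, has $d_{H_2}(z)\ge s_2$. The edge $yz$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:sigmak}}\label{sec:sigmak}

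Put $s=s_1$, $t=s_1+\eps$ and $X=V_{\le D-1}(G)$. The assumption $s_1\le s_2+\eps+1$ is equivalent to
\begin{equation}\label{eq:range}
2(s-1)\le D-1.
\end{equation}
Since $\sigma_k(G)>k(D-1)$, every independent subset of $X$ has at most $k-1$ vertices. An $(s-1)$-degenerate graph is $s$-colorable, and therefore
\begin{equation}\label{eq:few}
\text{an $(s-1)$-degenerate induced subgraph of $G$ has at most $(k-1)s$ vertices in $X$.}
\end{equation}

\begin{claim}\label{cl:count}
Let $A\subseteq V(G)$ and $B=V(G)\setminus A$. Suppose that $G[A]$ has at most $(s-1)|A|$ edges, that $|A\cap X|\le ks$, and that $d_A(v)\le t$ for all $v\in B$. Then $|B|\ge(n-ksD)/(t+1)$.
\end{claim}

\begin{proof}
Every vertex of $A\setminus X$ has degree at least $D$. Using (\ref{eq:range}), we obtain
\[
D(|A|-ks)\le\sum_{v\in A}d_G(v)\le2(s-1)|A|+t|B|\le(D-1)|A|+t|B|.
\]
Hence $n-|B|=|A|\le ksD+t|B|$, which is the assertion.
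\end{proof}

If $G$ were $(s-1)$-degenerate, then by (\ref{eq:few}) Claim~\ref{cl:count} would apply to $A=V(G)$ and give $n\le ksD$. This is contrary to the hypothesis. So Lemma~\ref{lem:key} provides an $(s,t)$-closed set $A$ and a vertex $u\in A$ such that $d_A(u)=s$ and $G[A]-u$ is $(s-1)$-degenerate. Since $s\ge2$, the number of edges of $G[A]$ is at most
\[
s+(s-1)(|A|-2)\le(s-1)|A|.
\]
By (\ref{eq:few}), $|A\cap X|\le(k-1)s+1\le ks$.

Let $H_1=G[A]$ and $H_2=G-A$. Claim~\ref{cl:count} gives $|H_2|\ge(n-ksD)/(t+1)>0$, so $(H_1,H_2)$ is a partition with $H_2$ of the required order. By (C1), $\delta(H_1)\ge s_1$. By (C2),
\[
\sigma_k(H_2)\ge\sigma_k(G)-kt\ge k(D-1-t)+1=k(s_2-1)+1.
\]
Theorem~\ref{thm:sigmak} follows. \qed

\section{Applications}\label{sec:app}

\subsection{Partitions into more than two subgraphs}

The second part in Theorem~\ref{thm:main} satisfies hypotheses of the same form as $G$, so the theorem can be iterated.

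\begin{cor}\label{cor:parts}
Let $\eps\in\{-1,0,1\}$, and let $r,s_1,\dots,s_r\ge2$ be integers with $s_r=\max_i s_i$. Put $D=s_1+\dots+s_r+(r-1)\eps$. If $G\in\cG_\eps$ satisfies $|G|\ge D+1$ and $\sigma_2(G)\ge2D-1$, then $G$ has a partition $(H_1,\dots,H_r)$ such that $\delta(H_i)\ge s_i$ for all $i<r$, $|H_r|\ge s_r+1$ and
\[
\sigma_2(H_r)\ge\sigma_2(G)-2(D-s_r)\ge2s_r-1.
\]
\end{cor}

\begin{proof}
We use induction on $r$. The case $r=2$ is Theorem~\ref{thm:main}. For $r\ge3$, put
\[
D'=D-s_1-\eps=s_r+\sum_{i=2}^{r-1}(s_i+\eps)\ge s_r\ge s_1.
\]
Theorem~\ref{thm:main} for the pair $(s_1,D')$ gives a partition $(H_1,G')$ with $\delta(H_1)\ge s_1$, $|G'|\ge D'+1$ and $\sigma_2(G')\ge\sigma_2(G)-2(D-D')\ge2D'-1$. Apply the induction hypothesis to $G'$ and $s_2,\dots,s_r$.
\end{proof}

\subsection{Vertex-disjoint cycles with many chords}

Since all but one of the parts in Corollary~\ref{cor:parts} have high minimum degree, results that assume a minimum degree condition can be applied to them directly. One such result is the following.

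\begin{Thm}[Gould, Horn and Magnant \cite{GHM}]\label{thm:GHM}
For every integer $c\ge2$, a graph of minimum degree at least $c$ has a cycle with at least $(c+1)(c-2)/2$ chords.
\end{Thm}

It is observed in \cite{CL} that a $\sigma_2$-version of Theorem~\ref{thm:GHM}, if available, would give a $\sigma_2$ condition for $r$ disjoint cycles of this kind. That route would lead to the bound $2((c+1)r-1)-1$. The next corollary needs no such version, and its bound is larger by $c-1$, whatever the value of $r$.

\begin{cor}\label{cor:chords}
Let $c,r\ge2$ be integers. Every non-complete graph $G$ with
\[
\sigma_2(G)\ge2(c+1)(r-1)+3c-2
\]
has $r$ disjoint subgraphs of minimum degree at least $c$. Hence it has $r$ disjoint cycles, each with at least $(c+1)(c-2)/2$ chords.
\end{cor}

\begin{proof}
Put $D=(c+1)r-1$. Then $\sigma_2(G)\ge2D-1$, and $|G|\ge D+2$ by Lemma~\ref{lem:basic}. Apply Corollary~\ref{cor:parts} with $\eps=1$ and $s_1=\dots=s_r=c$. We obtain a partition with $\delta(H_i)\ge c$ for $i<r$, $|H_r|\ge c+1$ and $\sigma_2(H_r)\ge3c-2$.

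Suppose that $H_r$ is $(c-1)$-degenerate, and let $x$ be a vertex of minimum degree in $H_r$. Then $d_{H_r}(x)\le c-1$, so the set $W$ of vertices of $H_r-x$ not adjacent to $x$ is non-empty. Some $w\in W$ has $d_W(w)\le c-1$, and hence $d_{H_r}(w)\le d_W(w)+d_{H_r}(x)\le2(c-1)$. Thus $\sigma_2(H_r)\le3(c-1)$, a contradiction. So $H_r$ also contains a subgraph of minimum degree at least $c$. The last assertion follows from Theorem~\ref{thm:GHM}.
\end{proof}

We do not claim that Corollary~\ref{cor:chords} is sharp. For cycles and for cycles with one chord, the best possible $\sigma_2$ conditions are smaller and are already known \cite{Enomoto,Wang,CFGL}.

\begin{thebibliography}{99}

\bibitem{BTV}
C.~Bazgan, Z.~Tuza, D.~Vanderpooten,
\textit{Efficient algorithms for decomposing graphs under degree constraints},
Discrete Appl. Math. \textbf{155} (2007) 979--988.

\bibitem{CFGL}
S.~Chiba, S.~Fujita, Y.~Gao, G.~Li,
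\textit{On a sharp degree sum condition for disjoint chorded cycles in graphs},
Graphs Combin. \textbf{26} (2010) 173--186.

\bibitem{CL}
S.~Chiba, N.~Lichiardopol,
\textit{On the existence of vertex-disjoint subgraphs with high degree sum},
arXiv:1503.03272.

\bibitem{Diwan}
A.~Diwan,
\textit{Decomposing graphs with girth at least five under degree constraints},
J. Graph Theory \textbf{33} (2000) 237--239.

\bibitem{EGH}
B.~Elliott, R.J.~Gould, K.~Hirohata,
\textit{On degree sum conditions and vertex-disjoint chorded cycles},
Graphs Combin. \textbf{36} (2020) 1927--1945.

\bibitem{Enomoto}
H.~Enomoto,
\textit{On the existence of disjoint cycles in a graph},
Combinatorica \textbf{18} (1998) 487--492.

\bibitem{GHM}
R.~Gould, P.~Horn, C.~Magnant,
\textit{Multiply chorded cycles},
SIAM J. Discrete Math. \textbf{28} (2014) 160--172.

\bibitem{HMYZ}
J.~Hou, H.~Ma, J.~Yu, X.~Zhang,
\textit{On partitions of $K_{2,3}$-free graphs under degree constraints},
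Discrete Math. \textbf{341} (2018) 3288--3295.

\bibitem{Kaneko}
A.~Kaneko,
\textit{On decomposition of triangle-free graphs under degree constraints},
J. Graph Theory \textbf{27} (1998) 7--9.

\bibitem{LiuXu}
M.~Liu, B.~Xu,
\textit{On partitions of graphs under degree constraints},
Discrete Appl. Math. \textbf{226} (2017) 87--93.

\bibitem{MaYan}
F.~Ma, J.~Yan,
\textit{The confirmation of a conjecture on disjoint cycles in a graph},
arXiv:1707.02390.

\bibitem{MaYang}
J.~Ma, T.~Yang,
\textit{Decomposing $C_4$-free graphs under degree constraints},
J. Graph Theory \textbf{90} (2019) 13--23.

\bibitem{SS}
T.~Schweser, M.~Stiebitz,
\textit{Partitions of multigraphs under degree constraints},
arXiv:1703.08502.

\bibitem{Stiebitz}
M.~Stiebitz,
\textit{Decomposing graphs under degree constraints},
J. Graph Theory \textbf{23} (1996) 321--324.

\bibitem{Wang}
H.~Wang,
\textit{On the maximum number of independent cycles in a graph},
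Discrete Math. \textbf{205} (1999) 183--190.

\bibitem{WangWu}
Y.~Wang, H.~Wu,
\textit{Graph partitions under average degree constraint},
arXiv:2202.08123.

\bibitem{WLWS}
P.~Wei, M.~Liu, Y.~Wu, Z.~Stani\'c,
\textit{Decompositions of graphs with degree constraints relative to prescribed subgraphs},
arXiv:2509.23078.

\bibitem{ZengZu}
Q.~Zeng, C.~Zu,
\textit{A generalization of Stiebitz-type results on graph decomposition},
Electron. J. Combin. \textbf{28}(2) (2021) \#P2.43.

\bibitem{ZYG}
J.~Zhou, J.~Yan, Y.~Gao,
\textit{A linear bound for a connectivity partition in graphs},
arXiv:2610.09365.

\end{thebibliography}
\end{document}
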